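# Mushy regions in the two-phase fractional Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the classical Stefan problem, ice melts across a sharp moving front. We prove that this never happens when the Laplacian is replaced by $(-\Delta)^s$, $0<s<1$. For every bounded solution, in any dimension and with any conductivities, the stored latent heat is absolutely continuous in time and changes only in the mushy region. For equal conductivities we characterize the data that produce no mushy region. We then classify the selfsimilar solutions with step data: either the interface is stationary, which happens on an explicit ray of data, or the enthalpy is continuous and the mushy region has positive width. A mushy region was previously known to exist only for $s=1/2$ and equal conductivities. Finally, for $s>1/2$ we find the exact asymptotic width for nearly antisymmetric data.

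## 1. Introduction

We study the fractional Stefan problem

$$
\partial_t h+(-\Delta)^s\Phi(h)=0\quad\text{in }\mathbb R^N\times(0,\infty),\qquad h(\cdot,0)=h_0\in L^\infty(\mathbb R^N),\tag{1.1}
$$

where $s\in(0,1)$. The operator $(-\Delta)^s$ has symbol $|\omega|^{2s}$ and kernel $K(z)=c_{N,s}|z|^{-N-2s}$. The two-phase nonlinearity, with latent heat $L>0$ and conductivities $k_1,k_2>0$, is

$$
\Phi(h)=k_1(h-L)_+-k_2h_-,\qquad a_\pm:=\max\{\pm a,0\}.\tag{2-Ph}
$$

Here $h$ is the *enthalpy* and $u=\Phi(h)$ the *temperature*. Between the water $\{h\ge L\}$ and the ice $\{h\le0\}$ lies the *mushy region*

$$
\mathcal M:=\{(x,t):0<h(x,t)<L\}.
$$

Our subject is whether this region is actually present.

Athanasopoulos and Caffarelli [2] proved continuity of the temperature. Del Teso, Endal and Vázquez developed the one-phase theory in [9], including the continuity of the selfsimilar enthalpy, whose finer regularity was recently studied by Llorca and Vázquez [15]. For integrable kernels, where the equation is an ODE in a Banach space, the creation of mushy regions was shown in [5]; see [6] for the corresponding two-phase model.

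The closest work is the paper [10] of del Teso, Endal and Vázquez. They take $N=1$, $k_1=k_2$, and

$$
h_0(x)=L+P_1\quad\text{for }x\le0,\qquad h_0(x)=-P_2\quad\text{for }x>0.\tag{1.2}
$$

The temperature then vanishes between two curves $x=\xi_{\rm w}t^{1/(2s)}$ and $x=\xi_{\rm i}t^{1/(2s)}$. They prove that $\xi_{\rm w}=\xi_{\rm i}=0$ if $P_1=P_2$, and that $0<\xi_{\rm w}\le\xi_{\rm i}$ if $P_1>P_2$. The strict inequality $\xi_{\rm w}<\xi_{\rm i}$ is obtained only for $s=1/2$ [10, Theorems 5.4, 5.7 and 5.10]. Their computations leave the question undecided when $s>1/2$ and $P_1$ is near $P_2$, and they list the case $k_1\ne k_2$ as open. We know of no later progress on either question. We answer both, and we show that mushy regions arise for a reason unrelated to selfsimilarity.

**Organization of the paper.** Section 2 recalls the local case, and Section 3 collects the basic theory together with one estimate.

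Section 4 treats general solutions. Our main result, Theorem 4.1, says that the stored latent heat $\ell:=\min\{h_+,L\}$ always satisfies

$$
\partial_t\ell=\mathbf 1_{\mathcal M}\,K*u\in L^1_{\rm loc}.
$$

Hence a sharp interface cannot move, however irregular it may be. Theorem 4.3 gives, for $k_1=k_2$, a necessary and sufficient condition on $h_0$ for a mushy region to appear.

Section 5 concerns the data (1.2). Theorem 5.1 shows, for all $s,k_1,k_2$, that $\xi_{\rm w}<\xi_{\rm i}$ if and only if $k_1P_1^2\ne k_2P_2^2$.

In Section 6 we take $s>1/2$ and $k_1=k_2=1$. Theorem 6.1 shows that the width $\xi_{\rm i}-\xi_{\rm w}$ is asymptotic to an explicit multiple of $(P_1-P_2)^{1/(2-2s)}$ as $P_1\downarrow P_2$. Some remaining questions are listed in Section 7.

## 2. The classical problem as a point of comparison

For $s=1$ and no heat sources, the mushy region does not grow [12]. The data (1.2) give Neumann's solution [14], whose enthalpy jumps by $L$ across a single curve $x=\lambda\sqrt t$. The number $\lambda$ is determined by

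$$
\frac{\sqrt\pi}{2}L\lambda=\frac{\sqrt{k_1}\,P_1e^{-\lambda^2/(4k_1)}}{\operatorname{erfc}\big(-\lambda/(2\sqrt{k_1})\big)}-\frac{\sqrt{k_2}\,P_2e^{-\lambda^2/(4k_2)}}{\operatorname{erfc}\big(\lambda/(2\sqrt{k_2})\big)}.
$$

The front is therefore at rest exactly when $k_1P_1^2=k_2P_2^2$. We will find the same threshold for every $s<1$, but with a jump of the enthalpy only at the threshold.

## 3. Basic theory for bounded solutions

Throughout, $\alpha:=1/(2s)$, $Q_T:=\mathbb R^N\times(0,T)$, $u_0:=\Phi(h_0)$, and convolutions act in space. We fix a radial function $0\le\phi\in C_c^\infty(B_1)$ with integral one, and put $\phi_r=r^{-N}\phi(\cdot/r)$.

### 3.1. Well-posedness and the linear equation

A function $h\in L^\infty(Q_T)$ is a *very weak solution* of (1.1) if

$$
\iint_{Q_T}\big(h\,\partial_t\psi-\Phi(h)(-\Delta)^s\psi\big)\,dx\,dt+\int h_0\,\psi(\cdot,0)\,dx=0
$$

for all $\psi\in C_c^\infty(\mathbb R^N\times[0,T))$. We use the following known results.

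**Theorem 3.1** ([13]; [10, Theorems 3.4, 3.5, 3.7 and 3.8]). *Let $\Phi$ be nondecreasing and locally Lipschitz.*

(a) (Well-posedness) *For every $h_0\in L^\infty(\mathbb R^N)$ and $T>0$ there is exactly one very weak solution, and $|h|\le\|h_0\|_\infty$.*

(b) (Step data) *Let $N=1$ and let $h_0$ be given by (1.2) with $P_1,P_2\ge0$. Then $h(x,t)=H(xt^{-\alpha})$, where $H$ is nonincreasing, $H(-\infty)=L+P_1$ and $H(+\infty)=-P_2$. With $U:=\Phi(H)$,*

$$
(-\Delta)^sU=\alpha\,\xi H'\quad\text{in }\mathcal D'(\mathbb R).\tag{3.1}
$$

In particular, the only bounded very weak solution of the linear equation with datum $u_0$ is $\mathcal P_t*u_0$, where $\mathcal P_t(x)=t^{-N\alpha}\mathcal P_1(xt^{-\alpha})$ is the fractional heat kernel. The function $\mathcal P_1$ is positive, radial and smooth, with bounded and integrable derivatives.

We will also use Bochner's subordination formula. Let $G_\sigma(x)=(4\pi\sigma)^{-N/2}e^{-|x|^2/(4\sigma)}$, and let $\nu_t$ be the probability measure on $(0,\infty)$ with Laplace transform $e^{-t\lambda^s}$. Then

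$$
\mathcal P_t=\int G_\sigma\,d\nu_t(\sigma),\qquad \int_0^\infty\nu_t\,dt=\frac{\sigma^{s-1}}{\Gamma(s)}\,d\sigma,\qquad \int\sigma^q\,d\nu_1=\frac{\Gamma(1-q/s)}{\Gamma(1-q)}\quad(\operatorname{Re}q<s).\tag{3.2}
$$

### 3.2. The heat exchanged between the phases

The next estimate, and Theorem 4.1, require only that

$$
\Phi\text{ is nondecreasing and locally Lipschitz, and }\Phi=0\text{ on }[0,L].\tag{A}
$$

This covers (2-Ph) as well as the one-phase problem.

**Proposition 3.2.** *Assume (A). Then $h\in C([0,\infty);L^1_{\rm loc}(\mathbb R^N))$, and the $[0,\infty]$-valued function*

$$
g:=\mathbf 1_{\{h<L\}}\,K*u_++\mathbf 1_{\{h>0\}}\,K*u_-
$$

*is integrable on every bounded subset of $\mathbb R^N\times[0,\infty)$.*

The function $g$ is part of the nonlocal entropy dissipation, for which see [1, 7]. Weights like the one below were used in [4]. We give a proof that applies to very weak solutions.

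*Proof.* **1)** *Approximation.* Since $h$ is bounded, we may assume that $\Phi$ is globally Lipschitz. Put $K_n=K\mathbf 1_{\{|z|>1/n\}}$ and

$$
\mathcal L_nv(x)=\int\big(v(x)-v(y)\big)K_n(x-y)\,dy.
$$

The equation $\partial_tv+\mathcal L_n\Phi(v)=0$ is a globally solvable ODE in $L^\infty(\mathbb R^N)$. Let $h^n$ be its solution with datum $h_0$.

The weight $\rho(x)=(1+|x|^2)^{-(N+2s)/2}$ satisfies $|\mathcal L_n\rho|\le C\rho$ uniformly in $n$. For the increments $|z|\le1$ this follows from the symmetry of $K_n$ and $|D^2\rho|\le C\rho$. For $|z|>1$ it follows from $\rho*\rho\le C\rho$.

**2)** *Kato's inequality with remainder.* Let $v,\tilde v$ be two solutions of the ODE and put $w=\Phi(v)-\Phi(\tilde v)$. On $\{v>\tilde v\}$ we have $w=w_+$, so $\mathcal L_nw\ge\mathcal L_nw_+$ there. On $\{v\le\tilde v\}$ we have $w_+=0$, so $\mathcal L_nw_+=-K_n*w_+$ there. Thus

$$
\partial_t(v-\tilde v)_++\mathcal L_nw_++\mathbf 1_{\{v\le\tilde v\}}K_n*w_+\le0.
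$$

Multiply by $\rho$, integrate, and use $w_+\le C(v-\tilde v)_+$. Gronwall's lemma gives

$$
\int(v-\tilde v)_+(T)\,\rho+\iint_{Q_T}\mathbf 1_{\{v\le\tilde v\}}(K_n*w_+)\,\rho\le e^{CT}\int(v-\tilde v)_+(0)\,\rho.\tag{3.3}
$$

**3)** *Passage to the limit.* Comparing $h^n$ with constants in (3.3) gives $|h^n|\le\|h_0\|_\infty$. Comparing it with its translates shows that $\phi_r*h^n-h^n\to0$ in $C([0,T];L^1(\rho\,dx))$ as $r\to0$, uniformly in $n$. For fixed $r$, the functions $\phi_r*h^n$ are uniformly Lipschitz in $(x,t)$, because $\|\mathcal L_n\phi_r\|_1$ is bounded.

A subsequence of $h^n$ therefore converges in $C([0,T];L^1(\rho\,dx))$ and almost everywhere. Since $\mathcal L_n\psi\to(-\Delta)^s\psi$ in $L^1$ for test functions $\psi$, the limit is a very weak solution. By uniqueness it is $h$.

Finally, apply (3.3) to the pairs $(v,\tilde v)=(h^n,L)$ and $(0,h^n)$. Fatou's lemma in the variables $(x,y,t)$ gives $\iint_{Q_T}g\rho<\infty$. $\square$

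## 4. Mushy regions of general solutions

### 4.1. The evolution of the latent heat

Recall that $\ell=\min\{h_+,L\}$, and write $\ell_0=\ell(\cdot,0)$. On $\mathcal M$ we have $K*|u|=g$. Hence

$$
f(x,t):=\mathbf 1_{\mathcal M}(x,t)\int_{\mathbb R^N}K(x-y)\,u(y,t)\,dy
$$

is defined almost everywhere by an absolutely convergent integral, and $|f|\le g$.

**Theorem 4.1.** *Assume (A). Let $N\ge1$, $s\in(0,1)$ and $h_0\in L^\infty(\mathbb R^N)$.*

(a) (Absolute continuity) *For every $t\ge0$,*

$$
\ell(x,t)=\ell_0(x)+\int_0^tf(x,\tau)\,d\tau\quad\text{for a.e. }x.\tag{4.1}
$$

(b) (Sharp interfaces do not move) *Let $0\le t_1<t_2$. Almost every $x$ with $\ell(x,t_1)\ne\ell(x,t_2)$ satisfies $(x,t)\in\mathcal M$ for a set of times $t\in(t_1,t_2)$ of positive measure. In particular, if $\mathcal M$ has measure zero in a cylinder $E\times(t_1,t_2)$, then the water and ice regions in $E$ are independent of $t\in[t_1,t_2]$, up to null sets.*

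We mollify the equation and apply the chain rule, as in the renormalization method of DiPerna and Lions [11]. Wherever the mollified enthalpy is well inside $(0,L)$, both $\{h<L\}$ and $\{h>0\}$ fill a fixed proportion of a small ball. The following lemma then bounds the whole diffusion term by an average of $g$. It is related in spirit to the fact that a stable process leaves a Lipschitz domain by a jump [3].

**Lemma 4.2.** *Let $J_r:=-(-\Delta)^s\phi_r$. There is $C=C(N,s,\phi)$ such that, for every $r>0$, every measurable set $E$ and every bounded $v\ge0$,*

$$
(\phi_r*\mathbf 1_E)\,(|J_r|*v)\le C\,\phi_r*(\mathbf 1_E\,K*v)\quad\text{in }\mathbb R^N.
$$

*Moreover, $|J_r|\le CK$, and $J_r(z)\to K(z)$ as $r\to0$ for every $z\ne0$.*

*Proof.* The function $J_r$ is bounded and equals $K*\phi_r$ for $|z|>r$. This gives the pointwise limit and, by scaling,

$$
|J_r(z)|\le C(r+|z|)^{-N-2s}.
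$$

If $|x'-x|<r$, then $|x'-y|\le r+|x-y|$. Hence $|J_r(x-y)|\le CK(x'-y)$ for all $y$, and so $(|J_r|*v)(x)\le C(K*v)(x')$. Multiply by $\phi_r(x-x')\mathbf 1_E(x')$ and integrate in $x'$. $\square$

*Proof of Theorem 4.1.* **1)** *The mollified equation.* Let $h_r=\phi_r*h$. By the very weak formulation and Proposition 3.2, $h_r(x,\cdot)$ is $C^1$, with $\partial_th_r=J_r*u$ and $h_r(\cdot,0)=\phi_r*h_0$.

Take a continuous function $\beta:\mathbb R\to[0,1]$ supported in $[\delta,L-\delta]$ for some $\delta>0$, and put $B(\sigma)=\int_0^\sigma\beta$. Then

$$
B(h_r(x,t))-B(h_r(x,0))=\int_0^tf_r(x,\tau)\,d\tau,\qquad f_r:=\beta(h_r)\,J_r*u.\tag{4.2}
$$

**2)** *Equi-integrability.* With $M=L+\|h_0\|_\infty$ we have

$$
L-h\le M\mathbf 1_{\{h<L\}},\qquad h\le M\mathbf 1_{\{h>0\}}.
$$

At any point where $\beta(h_r)\ne0$, it follows that

$$
\phi_r*\mathbf 1_{\{h<L\}}\ge\delta/M,\qquad \phi_r*\mathbf 1_{\{h>0\}}\ge\delta/M.
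$$

Apply Lemma 4.2 at each time, with $(E,v)=(\{h<L\},u_+)$ and with $(E,v)=(\{h>0\},u_-)$. We obtain

$$
|f_r|\le\frac{CM}{\delta}\,\phi_r*g.
$$

By Proposition 3.2, $\phi_r*g\to g$ in $L^1(B_R\times(0,T))$ for all $R$ and $T$. So $(f_r)$ is equi-integrable on these cylinders along any sequence $r\to0$.

**3)** *The pointwise limit.* At almost every $(x,t)$ we have $h_r\to h$ and $g<\infty$. Fix such a point. If it is not in $\mathcal M$, then $\beta(h_r)=0$ there for small $r$. If it is in $\mathcal M$, then $K*|u|<\infty$ there, and Lemma 4.2 with dominated convergence gives $J_r*u\to K*u$. In both cases $f_r\to\beta(h)f$.

**4)** *Conclusion.* By Vitali's theorem we may pass to the limit in (4.2), in $L^1_{\rm loc}(\mathbb R^N)$:

$$
B(h(\cdot,t))-B(h_0)=\int_0^t\beta(h)f\,d\tau.
$$

Now let $\beta$ increase to $\mathbf 1_{(0,L)}$. Then $B(h)\to\ell$, and (4.1) follows by dominated convergence. Part (b) follows from (4.1), because $f=0$ outside $\mathcal M$. $\square$

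### 4.2. The data that produce no mushy region

Let $\Sigma$ be the initial interface, that is, the set of points $x$ such that every ball centred at $x$ meets both $\{h_0\ge L\}$ and $\{h_0\le0\}$ in positive measure.

**Theorem 4.3.** *Assume (2-Ph) with $k_1=k_2$. Let $N\ge1$, $s\in(0,1)$ and $h_0\in L^\infty(\mathbb R^N)$. The following are equivalent:*

(a) *$|\mathcal M\cap Q_T|=0$ for some $T>0$.*

(b) *$|\mathcal M|=0$.*

(c) *$|\{0<h_0<L\}|=0$, and*

$$
\int_{B_r(x)}u_0\,dy=0\quad\text{for all }x\in\Sigma\text{ and all }r>0.\tag{4.3}
$$

Thus a mushy region either appears at once or never appears, and which case occurs does not depend on $s$. For $N=1$, condition (4.3) says that $u_0$ is odd about every point of $\Sigma$. In any dimension, (c) fails if the water has positive measure and $h_0\le-c<0$ outside a ball.

Condition (4.3) is the balance law of Magnanini and Sakaguchi [16] for stationary zeros of caloric functions. Fractional balance laws appear in [8]. We prove the version we need, for bounded data and a short time interval.

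*Proof.* After rescaling time we may take $k_1=k_2=1$, so that $h=u+\ell$. Clearly (b) implies (a).

**1)** *(a) implies (c).* By Theorem 4.1, $\ell(\cdot,t)=\ell_0$ for $t\le T$. By (a), this forces $\ell_0\in\{0,L\}$ almost everywhere. Moreover, $u=h-\ell_0$ solves the linear equation in $Q_T$, so $u=\mathcal P_t*u_0$ there. For $0<t<T$ this continuous function is nonnegative a.e. on $\{h_0\ge L\}$ and nonpositive a.e. on $\{h_0\le0\}$. It therefore vanishes on $\Sigma$.

Fix $x\in\Sigma$. Scaling gives $\|\partial_t\mathcal P_t\|_1=C/t$, and the semigroup property then gives $\|\partial_t^n\mathcal P_t\|_1\le(Cn/t)^n$. Hence $t\mapsto(\mathcal P_t*u_0)(x)$ is real analytic on $(0,\infty)$, and so it vanishes identically. If $\bar u(r)$ is the mean of $u_0$ over $\partial B_r(x)$, this says that

$$
\int\mathcal P_1(y)\,\bar u(\lambda|y|)\,dy=0\quad\text{for all }\lambda>0.
$$

In the variable $\log\lambda$, the left-hand side is the convolution of a bounded function with an integrable kernel. By (3.2), the Fourier transform of that kernel is

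$$
\int\mathcal P_1(y)|y|^{i\omega}\,dy=2^{i\omega}\,\frac{\Gamma\big(\frac{N+i\omega}2\big)\,\Gamma\big(1-\frac{i\omega}{2s}\big)}{\Gamma\big(\frac N2\big)\,\Gamma\big(1-\frac{i\omega}2\big)},
$$

which has no real zeros. By Wiener's Tauberian theorem, the translates of such a kernel span a dense subspace of $L^1(\mathbb R)$. Hence $\bar u=0$ almost everywhere, which gives (4.3).

**2)** *(c) implies (b).* Let $D_+$ be the open set of points near which $h_0\ge L$ almost everywhere, and $D_-$ the open set of points near which $h_0\le0$ almost everywhere. By (c), $\mathbb R^N$ is the disjoint union of $D_+$, $D_-$ and $\Sigma$. In particular $\partial D_\pm\subset\Sigma$.

By (4.3), the caloric function $v=G_t*u_0$ vanishes on $\Sigma\times(0,\infty)$. So $v_-\mathbf 1_{D_+}$ is bounded, nonnegative and continuous for $t>0$, and it is caloric where it is positive. It is therefore subcaloric. It tends to zero in $L^1_{\rm loc}$ as $t\to0$, so it vanishes by the maximum principle. Thus $v\ge0$ on $D_+\cup\Sigma$, and likewise $v\le0$ on $D_-\cup\Sigma$.

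By (3.2), $\tilde u=\mathcal P_t*u_0$ has the same signs. Up to null sets, $\{\ell_0=L\}\subset D_+\cup\Sigma$ and $\{\ell_0=0\}\subset D_-\cup\Sigma$. Therefore $\tilde u+\ell_0\notin(0,L)$ and $\Phi(\tilde u+\ell_0)=\tilde u$ almost everywhere. So $\tilde u+\ell_0$ is a very weak solution of (1.1), and by uniqueness it equals $h$. $\square$

## 5. Selfsimilar solutions with arbitrary conductivities

In this section $N=1$, $s\in(0,1)$, $\Phi$ is given by (2-Ph), and $h_0$ is given by (1.2) with $P_1,P_2>0$. The profiles $H$ and $U$ are those of Theorem 3.1(b).

**Theorem 5.1.** *The profile $U$ is continuous, and its zero set is a compact interval $[\xi_{\rm w},\xi_{\rm i}]$, possibly a single point.*

(a) (Melting) *If $k_1P_1^2>k_2P_2^2$, then $0<\xi_{\rm w}<\xi_{\rm i}$.*

(b) (Stationary interface) *If $k_1P_1^2=k_2P_2^2$, then $\xi_{\rm w}=\xi_{\rm i}=0$, and $H$ jumps from $L$ to $0$ at the origin.*

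(c) (Freezing) *If $k_1P_1^2<k_2P_2^2$, then $\xi_{\rm w}<\xi_{\rm i}<0$.*

(d) (Continuity of the enthalpy) *In cases (a) and (c), $H$ is continuous on $\mathbb R$, with $H(\xi_{\rm w})=L$ and $H(\xi_{\rm i})=0$. It is smooth on $(\xi_{\rm w},\xi_{\rm i})$, with $H'<0$ there.*

The proof uses four lemmas. The first goes back to [2] and is stated in [10] for equal conductivities. For profiles there is a short direct argument.

**Lemma 5.2.** *$U$ is continuous.*

*Proof.* Fix $\xi_0$ and put $j=U(\xi_0^-)-U(\xi_0^+)$. For $\varphi\in C_c^\infty(\mathbb R)$, equation (3.1) gives

$$
r^{1-2s}\int U(\xi_0+rz)\,(-\Delta)^s\varphi(z)\,dz=\alpha\int\xi\,\varphi\Big(\frac{\xi-\xi_0}r\Big)\,dH(\xi).
$$

As $r\to0$, the integral on the left tends to $j\int_{-\infty}^0(-\Delta)^s\varphi$.

Take $0\le\varphi\not\equiv0$ supported in $(1,2)$, so that $\int_{-\infty}^0(-\Delta)^s\varphi<0$. Since $dH$ is a finite measure, the right-hand side is $(|\xi_0|+r)\,o(1)$. Hence $j=0$ if $s\ge1/2$ or $\xi_0=0$.

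If $s<1/2$ and $\xi_0\ne0$, take instead $\varphi(0)=1$. The left-hand side tends to $0$ and the right-hand side to $\alpha\xi_0\,dH(\{\xi_0\})$. So $H$, and hence $U$, has no jump at $\xi_0$. $\square$

Since $U$ is nonincreasing, with limits $k_1P_1$ and $-k_2P_2$, its zero set is a nonempty compact interval $[\xi_{\rm w},\xi_{\rm i}]$. The monotonicity in the next lemma was already used in the proof of [10, Theorem 5.7].

**Lemma 5.3.** *Suppose that $\xi_{\rm w}<\xi_{\rm i}$. Then $0\notin[\xi_{\rm w},\xi_{\rm i}]$. On $(\xi_{\rm w},\xi_{\rm i})$, the functions $F:=K*U$ and $H$ are smooth, and*

$$
F=-\alpha\,\xi H',\qquad F'<0,\qquad H'<0.\tag{5.1}
$$

*Proof.* On this interval $U=0$. So $F=-(-\Delta)^sU$ is smooth there, and the first identity is (3.1). Moreover,

$$
F'(\xi)=\int_{-\infty}^{\xi_{\rm w}}U(\eta)K'(\xi-\eta)\,d\eta+\int_{\xi_{\rm i}}^\infty U(\eta)K'(\xi-\eta)\,d\eta<0,
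$$

since both integrands are negative.

Suppose that $0\in[\xi_{\rm w},\xi_{\rm i})$. Since $H$ is nonincreasing, $F\ge0$ on $(0,\xi_{\rm i})$. Strict monotonicity gives $F\ge F(\xi_{\rm i}/2)>0$ on $(0,\xi_{\rm i}/2)$. Then $-H'\ge c/\xi$ there, which is impossible because $H$ is bounded. The case $0\in(\xi_{\rm w},\xi_{\rm i}]$ is symmetric.

It follows that $H$ is smooth on $(\xi_{\rm w},\xi_{\rm i})$ and that $F$ does not change sign there. Being strictly monotone, $F$ has no zero in this open interval. Hence $H'<0$. $\square$

**Lemma 5.4.** *If $U(0)\ne0$, then $H$ is continuous and $\xi_{\rm w}<\xi_{\rm i}$.*

*Proof.* The function $\Lambda=\min\{H_+,L\}$ is monotone, and $\ell(x,t)=\Lambda(xt^{-\alpha})$. By (4.1) and Fubini's theorem, for almost every $x$ the function $t\mapsto\Lambda(xt^{-\alpha})$ agrees almost everywhere with a continuous function. Choosing one such $x$ of each sign shows that $\Lambda$ has no jump in $\mathbb R\setminus\{0\}$. It is constant near $0$, because $U(0)\ne0$.

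Thus $H=\Lambda+U_+/k_1-U_-/k_2$ is continuous. It follows that $H(\xi_{\rm w})=L$ and $H(\xi_{\rm i})=0$, so the two points are different. $\square$

It remains to decide when $U(0)=0$. We use a Pohozaev-type identity for the Laplace transform in time.

**Lemma 5.5.** *If $U(0)=0$, then $\xi_{\rm w}=\xi_{\rm i}=0$ and $k_1P_1^2=k_2P_2^2$.*

*Proof.* The first claim follows from Lemma 5.3. It implies that $h-h_0=(u-u_0)/k(x)$, where $k=k_1$ for $x<0$ and $k=k_2$ for $x>0$. Define

$$
w(x)=\int_0^\infty e^{-t}\,U(xt^{-\alpha})\,dt.
$$

This function is continuous and nonincreasing, with $w(-\infty)=k_1P_1$, $w(0)=0$ and $w(+\infty)=-k_2P_2$. Since $h$ is bounded, we may test (1.1) with $e^{-t}\varphi(x)$. This gives

$$
(-\Delta)^sw=q:=\frac{u_0-w}{k}\quad\text{in }\mathcal D'(\mathbb R).
$$

The function $(-\Delta)^s\phi_r$ is even and integrable, with integral zero. Its primitive $O_r(x)=\int_{-\infty}^x(-\Delta)^s\phi_r$ is therefore bounded and odd, and it vanishes at infinity. Integration by parts gives $\phi_r*q=O_r*dw$. Hence

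$$
\int(\phi_r*q)\,dw=\iint O_r(x-y)\,dw(y)\,dw(x)=0.
$$

Now $q$ is bounded and continuous away from $0$, and the finite measure $dw$ has no atoms. Letting $r\to0$, we get

$$
0=\int q\,dw=\int_{k_1P_1}^0\frac{k_1P_1-\sigma}{k_1}\,d\sigma-\int_0^{-k_2P_2}\frac{k_2P_2+\sigma}{k_2}\,d\sigma=\frac{k_2P_2^2-k_1P_1^2}{2}.\qquad\square
$$

*Proof of Theorem 5.1.* **1)** *Continuous dependence.* Suppose that a sequence of pairs $(P_1,P_2)$ converges in $[0,\infty)^2$. By Helly's theorem, every subsequence of the profiles has a further subsequence that converges boundedly almost everywhere. The limit gives a very weak solution with the limiting datum, so by uniqueness it is the corresponding profile.

Monotone functions that converge almost everywhere to a continuous function converge everywhere. Hence $U(0)$ is a continuous function of $(P_1,P_2)\in(0,\infty)^2$.

**2)** *The sign of $U(0)$.* The sector $\{k_1P_1^2>k_2P_2^2\}$ is connected. By Lemma 5.5, $U(0)$ does not vanish on it, so it has a constant sign there.

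Suppose that this sign is negative, so that $-P_2\le H<0$ on $(0,\infty)$. Fix $P_1$ and let $P_2\to0$. The profile $H_*$ for the pair $(P_1,0)$ then vanishes on $(0,\infty)$, while $U_*=\Phi(H_*)$ is nonnegative and not identically zero. On $(0,\infty)$ we get $(-\Delta)^sU_*=-K*U_*<0$ and $H_*'=0$. This contradicts (3.1).

So $U(0)>0$ when $k_1P_1^2>k_2P_2^2$. The map $h(x,t)\mapsto L-h(-x,t)$ exchanges $(k_1,P_1)$ with $(k_2,P_2)$ and reverses the sign of $U(0)$. Therefore $U(0)<0$ when $k_1P_1^2<k_2P_2^2$. By continuity, $U(0)=0$ in the case of equality.

**3)** *Conclusion.* Lemma 5.5 now gives (b). Lemmas 5.3 and 5.4 give (a), (c) and (d). $\square$

## 6. The width of the mushy region for nearly antisymmetric data

We turn to the regime that the simulations in [10, Section 6] could not decide. We write $a\sim b$ when $a/b\to1$, and we put $p:=\mathcal P_1(0)=\Gamma(1+\alpha)/\pi$.

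**Theorem 6.1.** *Let $N=1$, $1/2<s<1$ and $k_1=k_2=1$. In (1.2) take $P_2=P$ and $P_1=P+\varepsilon$, with $P>0$ fixed. As $\varepsilon\to0^+$, the following hold.*

(a) (Position)

$$
\xi_{\rm w}\sim\xi_{\rm i}\sim A\varepsilon,\qquad A:=\frac1{2p}\Big(2P+\frac{\pi\alpha L}{\sin\pi\alpha}\Big)^{-1}.
$$

(b) (Width)

$$
\xi_{\rm i}-\xi_{\rm w}\sim\left(\frac{\Gamma(2-2s)^2}{\Gamma(1-s)^2}\,\frac{\alpha LA}{pP}\,\varepsilon\right)^{\frac1{2-2s}}.
$$

For example, the width is of order $\varepsilon^2$ when $s=3/4$, and of order $\varepsilon^5$ when $s=9/10$. A region this thin is easily missed on a grid.

As in the proof of [10, Theorem 5.10], we treat the latent heat as a source term in Duhamel's formula. This leads to the kernel

$$
R(\xi,\eta):=\int_0^1\mathcal P_{1-\tau}(\xi-\tau^\alpha\eta)\,\tau^{\alpha-1}\,d\tau.
$$

Since $1/2<\alpha<1$, the integrand is bounded by the integrable function $p(1-\tau)^{-\alpha}\tau^{\alpha-1}$. So $R$ is continuous, and

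$$
0<R\le R(0,0)=\frac{p\pi}{\sin\pi\alpha}.\tag{6.1}
$$

We need two lemmas.

**Lemma 6.2.** *The kernel $R$ is $C^1$ in $\xi$ for $\xi\ne\eta$. As $d=\xi-\eta\to0$, uniformly for $\eta\in[0,1]$,*

$$
-\partial_\xi R(\xi,\eta)=\kappa\,\big(\operatorname{sgn}d+o(1)\big)\,|d|^{2s-2},\qquad\kappa:=\frac{\Gamma(2-2s)\sin\pi s}{\pi}.
$$

*Proof.* We have $|\mathcal P_\theta'(y)|\le C\min\{\theta^{-2\alpha},|y|^{-2}\}$. The first bound follows by scaling. The second follows from (3.2) and $|G_\sigma'(y)|\le C|y|^{-2}$. These bounds justify differentiation under the integral when $\xi\ne\eta$.

The range $\tau<1/2$ contributes $O(1)=o(|d|^{2s-2})$ to $\partial_\xi R$. In the range $\tau>1/2$, substitute $1-\tau=|d|^{2s}\theta$. That contribution becomes

$$
|d|^{2s-2}\int_0^{|d|^{-2s}/2}\mathcal P_\theta'(\operatorname{sgn}d+b)\,\tau^{\alpha-1}\,d\theta,\qquad 0\le b:=\frac{(1-\tau^\alpha)\eta}{|d|}\le|d|^{2s-1}\theta.
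$$

For small $|d|$, the integrand is bounded by $C\min\{1,\theta^{-2\alpha}\}$, which is integrable. For fixed $\theta$ we have $b\to0$ and $\tau\to1$, uniformly in $\eta$. So the integral equals $\operatorname{sgn}(d)\int_0^\infty\mathcal P_\theta'(1)\,d\theta+o(1)$.

Finally, by (3.2) and the duplication and reflection formulas,

$$
-\int_0^\infty\mathcal P_\theta'(1)\,d\theta=-\frac1{\Gamma(s)}\int_0^\infty G_\sigma'(1)\,\sigma^{s-1}\,d\sigma=\frac{2^{1-2s}\,\Gamma(\frac32-s)}{\sqrt\pi\,\Gamma(s)}=\kappa.\qquad\square
$$

The next identity is of a type familiar from the theory of Abel integral equations on an interval.

**Lemma 6.3.** *Let $\psi(z)=z^{1-s}(1-z)^{-s}$. For $0<y<1$,*

$$
\int_0^1\psi(z)\operatorname{sgn}(z-y)\,|z-y|^{2s-2}\,dz=\frac\pi{\sin\pi s},\qquad\int_0^1\psi(z)\,|z-y|^{2s-2}\,dz\le C(1-y)^{s-1}.
$$

*Proof.* Consider $\zeta^{1-s}(\zeta-1)^{-s}(\zeta-y)^{2s-2}$ in the upper half-plane, with principal branches. Its boundary singularities are integrable, and it equals $\zeta^{-1}+O(|\zeta|^{-2})$ at infinity. Its boundary values are real outside $[0,1]$. They have phase $e^{i\pi s}$ on $(0,y)$ and phase $e^{-i\pi s}$ on $(y,1)$. Apply Cauchy's theorem on a large half-disc, whose arc contributes $i\pi$ in the limit, and take imaginary parts. This gives the identity.

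The second integral is at most $\int_{-\infty}^1(1-z)^{-s}|z-y|^{2s-2}\,dz$. This is finite, and by scaling it equals $C(1-y)^{s-1}$. $\square$

*Proof of Theorem 6.1.* **1)** *An integral equation.* By Theorem 5.1, $I=(\xi_{\rm w},\xi_{\rm i})$ is an interval in $(0,\infty)$ of length $\delta>0$, and $H$ drops by exactly $L$ across it. By (5.1), $F$ is positive and decreasing on $I$, and

$$
\alpha L\,\xi_{\rm w}\le m:=\int_IF\le\alpha L\,\xi_{\rm i}.\tag{6.2}
$$

Since $h=u+\ell$, Theorem 4.1 gives $\partial_tu+(-\Delta)^su=-f$ with datum $u_0$. Here

$$
f(x,t)=t^{-1}(F\mathbf 1_I)(xt^{-\alpha}),
$$

which belongs to $L^1(Q_T)$. The Duhamel term $\int_0^t\mathcal P_{t-\tau}*f(\tau)\,d\tau$ is selfsimilar, with profile $\int_IR(\cdot,\eta)F(\eta)\,d\eta$. It is bounded by (6.1). Uniqueness for the linear equation therefore yields

$$
U(\xi)=\frac\varepsilon2-(2P+\varepsilon)\int_0^\xi\mathcal P_1(y)\,dy-\int_IR(\xi,\eta)F(\eta)\,d\eta\quad\text{for all }\xi.\tag{6.3}
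$$

Taking $\xi=\xi_{\rm i}$ gives $(2P+\varepsilon)\int_0^{\xi_{\rm i}}\mathcal P_1\le\varepsilon/2$. Hence $\delta<\xi_{\rm i}=O(\varepsilon)$.

**2)** *The relation between $\delta$ and $m$.* We differentiate (6.3) on $I$, where $U=0$. By Lemma 6.2 and Fubini's theorem, since $2s-2>-1$, this gives

$$
(2P+\varepsilon)\,\mathcal P_1(\xi)=-\int_I\partial_\xi R(\xi,\eta)\,F(\eta)\,d\eta\quad\text{for a.e. }\xi\in I.
$$

Put $\xi=\xi_{\rm w}+\delta z$ and $\mu(y)=\delta F(\xi_{\rm w}+\delta y)/m$. Then $\mu$ is a decreasing probability density on $(0,1)$. By Lemma 6.2,

$$
2Pp+o(1)=\kappa\,m\,\delta^{2s-2}\int_0^1\big(\operatorname{sgn}(z-y)+o(1)\big)\,|z-y|^{2s-2}\mu(y)\,dy,\tag{6.4}
$$

where both error terms are uniform in $y$ and $z$.

Since $\mu$ decreases and $(1-y)^{s-1}$ increases, Chebyshev's integral inequality gives

$$
\int_0^1(1-y)^{s-1}\mu(y)\,dy\le\frac1s.
$$

By Lemma 6.3, the integral $\iint\psi(z)|z-y|^{2s-2}\mu(y)\,dy\,dz$ is therefore bounded independently of $\varepsilon$. We may thus multiply (6.4) by $\psi(z)$, integrate, and exchange the order of integration:

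$$
\big(2Pp+o(1)\big)\int_0^1\psi=\kappa\,m\,\delta^{2s-2}\Big(\frac\pi{\sin\pi s}+o(1)\Big).
$$

Since $\int_0^1\psi=\Gamma(1-s)^2/(2\Gamma(2-2s))$, we conclude that

$$
\delta^{2-2s}\sim\frac{\Gamma(2-2s)^2}{\Gamma(1-s)^2}\,\frac m{pP}.\tag{6.5}
$$

**3)** *Conclusion.* By (6.2) and (6.5), $\delta=O\big(\xi_{\rm i}^{1/(2-2s)}\big)$. This is $o(\xi_{\rm i})$, because $s>1/2$. Hence $\xi_{\rm w}\sim\xi_{\rm i}$ and $m\sim\alpha L\,\xi_{\rm i}$.

Evaluate (6.3) at $\xi_{\rm i}$ once more, now using the continuity of $R$ at the origin:

$$
\frac\varepsilon2\sim\Big(2Pp+\frac{p\pi}{\sin\pi\alpha}\,\alpha L\Big)\xi_{\rm i}.
$$

This proves (a). Substituting $m\sim\alpha LA\varepsilon$ in (6.5) proves (b). $\square$

## 7. Comments and open problems

- Theorem 4.1 fails for $s=1$, as Neumann's solution shows. It also has no analogue in the space variable, since the latent heat keeps a spatial jump for all time in Theorem 5.1(b).

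- For $k_1\ne k_2$, Theorem 4.1 still shows that a solution without a mushy region has stationary phases. We have identified the corresponding data only among step functions. A replacement for the balance law (4.3) remains to be found.

- We have not determined the optimal modulus of continuity of $H$ at $\xi_{\rm w}$ and $\xi_{\rm i}$. The one-phase results of [15] suggest that it changes character at $s=1/2$.

- Theorem 6.1 uses the boundedness of $R$, which requires $s>1/2$. For $s\le1/2$ the mushy region exists by Theorem 5.1, but we have not computed its asymptotic width.
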